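\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\bS}{\mathbf S}

\title{Optimal multiplicity of nodal solutions in Moore--Nehari type problems with nonnegative weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the solutions with $n-1$ interior zeroes of the Dirichlet problem for
$$
-u''=\lambda u+a(t)|u|^{p-1}u,\qquad p>0,\quad p\neq1,
$$
where $a\geq0$ is any integrable weight with $m+1$ humps separated by intervals where $a\equiv0$. For sufficiently negative $\lambda$ there are at least $N_m(n)$ pairs of such solutions, where $N_m(n)$ is an explicit polynomial of degree $m$ in $n$. This bound is optimal for all $p$, $m$ and $n$. It is the exact number for every stepwise weight if $p<1$ or $m=1$, and under an explicit condition on the lengths otherwise. In particular, we prove the conjecture of Cubillos, L\'opez-G\'omez and Tellini that there are at least $2^{m+1}-1$ positive solutions when $p>1$. Their stronger conjecture, that this number is exact, is true for $m=1$ and false for every $m\geq2$.

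\medskip\noindent
{\it 2020 Mathematics Subject Classification:} 34B08, 34B15, 34B18, 34C10.

\medskip\noindent
{\it Keywords and Phrases.} Moore--Nehari equation, degenerate weights, nodal solutions, exact multiplicity, shooting method, Delannoy numbers.
\end{abstract}

\section{Introduction}

This paper is concerned with the number of solutions, having a prescribed number of zeroes, of the problem
\begin{equation}\label{i.1}
\begin{cases}
-u''=\lambda u+a(t)|u|^{p-1}u\quad\hbox{in }[0,L],\\
u(0)=u(L)=0,
\end{cases}
\end{equation}
where:
\begin{itemize}
\item $\lambda\in\R$, $p>0$ and $p\neq1$;
\item $a\in L^1(0,L)$, and there are points
$$
0\leq t_0<s_0<t_1<s_1<\dots<t_m<s_m\leq L
$$
such that $a\gneq0$ on each $I_i:=[t_i,s_i]$ and $a=0$ outside these intervals.
\end{itemize}
We call the $I_i$ the \emph{humps} and the intervals $(s_i,t_{i+1})$ the \emph{gaps}. Their lengths are $\tau_i:=s_i-t_i$ and $\varsigma_i:=t_{i+1}-s_i$. Every integrable $a\gneq0$ is admissible with $m=0$. Solutions belong to $W^{2,1}(0,L)$ and come in pairs $\pm u$. We denote by $\nu_n(\lambda)$ the number of solutions with $u'(0)>0$ and exactly $n-1$ zeroes in $(0,L)$, and we put $\sigma_n:=(n\pi/L)^2$.

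Moore and Nehari \cite{MN} discovered that a single gap can produce three positive solutions when $\lambda=0$. For their weight, and still for $\lambda=0$, Kajikiya \cite{Ka} found solutions with prescribed numbers of zeroes in each half of the interval. The parameter $\lambda$ was brought in by L\'opez-G\'omez, Mu\~noz-Hern\'andez and Zanolin \cite{LGMHZ}. Their main theorem, \cite[Th.~1.1]{LGMHZ}, states that $\nu_n(\lambda)\geq1$ if and only if $\lambda<\sigma_n$, provided $a$ is continuous and positive on each closed hump. For stepwise weights with sufficiently long gaps they also constructed many solutions that oscillate in every hump.

The later work deals with positive solutions and $p>1$. Cubillos, L\'opez-G\'omez and Tellini \cite[Rem.~2.2]{CLGT} conjectured that, for a class of stepwise weights and sufficiently negative $\lambda$, there are at least $2^{m+1}-1$ positive solutions, and in fact exactly that many. The lower bound was proved in \cite{LGMHZ2} for the symmetric weight with one gap. The analogous lower bound for sign-changing weights was conjectured by G\'omez-Re\~nasco and L\'opez-G\'omez \cite{GRLG}. Feltrin, L\'opez-G\'omez and Sampedro \cite{FLGS} proved it for continuous weights that are positive inside the humps, negative outside them, and vanish like a power at their ends. Sampedro \cite{Sa} has recently studied the components containing those solutions under such hypotheses.

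We determine how many solutions the gaps force, for every $n$ and $p$. The answer involves the Delannoy numbers $D(m,j)$, defined by
\begin{equation}\label{i.2}
\sum_{j\geq0}D(m,j)x^j=\frac{(1+x)^m}{(1-x)^{m+1}}.
\end{equation}
Set
\begin{equation}\label{i.3}
N_m(n):=\begin{cases}
D(m,n-1)&\hbox{if }0<p<1,\\[3pt]
\displaystyle\sum_{r=0}^m\binom{m+1}{r+1}D(r,n-1)&\hbox{if }p>1.
\end{cases}
\end{equation}
In both cases $N_m(n)\sim(2n)^m/m!$ as $n\to\infty$. For $p>1$ we have $N_m(1)=2^{m+1}-1$, $N_1(n)=2n+1$ and $N_2(n)=2n^2+4n+1$. For $p<1$ we have $N_m(1)=1$, $N_1(n)=2n-1$ and $N_2(n)=2n^2-2n+1$.

\begin{theorem}\label{th1.1}
Let $p>0$, $p\neq1$, and $n\geq1$. Then:
\begin{enumerate}
\item[{\rm(i)}] $\nu_n(\lambda)\geq1$ if and only if $\lambda<\sigma_n$;
\item[{\rm(ii)}] there is $\Lambda=\Lambda(a,p,n)<0$ such that $\nu_n(\lambda)\geq N_m(n)$ for all $\lambda\leq\Lambda$.
\end{enumerate}
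When $p>1$, part {\rm(ii)} remains true if we only require $a\leq0$ outside the humps.
\end{theorem}

Part (i) removes the regularity and strict positivity assumptions from \cite[Th.~1.1]{LGMHZ}. The main point is part (ii). Its case $n=1$, $p>1$ already gives the lower bound conjectured in \cite{CLGT}, as well as the main theorem of \cite{FLGS} without its continuity and growth conditions.

To see that the bound cannot be improved, consider the \emph{stepwise} weights
\begin{equation}\label{i.4}
m\geq1,\qquad t_0=0,\quad s_m=L,\qquad a\equiv\mu_i>0\ \hbox{ on }I_i,\qquad a\equiv0\ \hbox{ on the gaps}.
\end{equation}
(For $m=0$ and constant $a$, $\nu_n(\lambda)=1$ for all $\lambda<\sigma_n$ by \cite[Pr.~2.1]{LGMHZ}.) Throughout, $q:=p+1$. For $p>1$, $1\leq i\leq m-1$ and integers $l\geq0$, define
\begin{align*}
G_i^-(l)&:=\varsigma_{i-1}+\min\Big\{\frac{\varsigma_{i-1}}{p-1},\ \frac{\tau_{i-1}}{ql+2},\ \frac{s_{i-1}}{ql+1+q/2}\Big\},\\
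G_i^+(l)&:=\varsigma_{i}+\min\Big\{\frac{\varsigma_{i}}{p-1},\ \frac{\tau_{i+1}}{ql+2},\ \frac{L-t_{i+1}}{ql+1+q/2}\Big\}.
\end{align*}

\begin{theorem}\label{th1.2}
Assume \eqref{i.4} and let $n\geq1$. The following holds for all sufficiently negative $\lambda$.
\begin{enumerate}
\item[{\rm(a)}] If $0<p<1$, then $\nu_n(\lambda)=N_m(n)$.
\item[{\rm(b)}] If $p>1$ and
\begin{equation}\label{i.5}
p\tau_i<G_i^-(l)+G_i^+(l')\quad\hbox{whenever }1\leq i\leq m-1\hbox{ and }l+l'=n-1,
\end{equation}
then $\nu_n(\lambda)=N_m(n)$.
\item[{\rm(c)}] If $p>1$ and, for some $1\leq i\leq m-1$ and $l+l'=n-1$,
\begin{equation}\label{i.6}
p\tau_i>G_i^-(l)+G_i^+(l')+q\,|G_i^-(l)-G_i^+(l')|,
\end{equation}
then $\nu_n(\lambda)\geq N_m(n)+2$.
\end{enumerate}
\end{theorem}

Condition \eqref{i.5} is void for $m=1$, and it holds for every $n$ if $p\tau_i\leq\varsigma_{i-1}+\varsigma_i$ for $1\leq i\leq m-1$. Hence $N_m(n)$ is always the best possible bound. Part (c) disproves the exact multiplicity conjectured in \cite{CLGT}. We do not decide what happens when both \eqref{i.5} and \eqref{i.6} fail, and we do not compute $\nu_n(\lambda)$ under \eqref{i.6}. However, the two conditions give sharp thresholds in the situations of Corollaries \ref{co6.1} and \ref{co6.2}.

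Our shooting argument descends from Gaudenzi, Habets and Zanolin \cite{GHZ} and from the stretching of arcs in Papini and Zanolin \cite{PZ} and in \cite[Sects.~4--6]{LGMHZ}. The exponentially small interactions used for Theorem \ref{th1.2} are a classical theme of singular perturbation theory (see Carr and Pego \cite{CP}). Exact multiplicity has been obtained through nondegeneracy by Feltrin and Troestler \cite{FT}, for weights with a large negative part. The proofs below do not depend on these works.

The paper is arranged as follows. Section 2 gives the a priori estimate on which Theorem \ref{th1.1} rests, and proves its part (i). Section 3 proves part (ii) by induction over the humps. Sections 4 and 5 prove Theorem \ref{th1.2} for $p<1$ and $p>1$, respectively. Section 6 applies it to the weights of \cite{MN} and \cite{CLGT}.

\section{A priori estimates for integrable weights}

Put $g(u):=|u|^{p-1}u$ and extend $a$ by zero to $t>L$. For a solution $u$ of the differential equation, write $R:=|u|+|u'|$.

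Let $k\geq1$ and $|\lambda|\leq k^2$, and let $J$ be a compact interval where $a\geq0$. If $u\geq0$ between two points $t,t'\in J$, then $u''\leq k^2u$ there, and hence
\begin{equation}\label{ii.1}
0\leq u(t)\leq u(t')\cosh k(t-t')+u'(t')\,\frac{\sinh k(t-t')}{k}.
\end{equation}
Inserting this bound in the equation and integrating, we get
\begin{equation}\label{ii.2}
R(t)\leq K^{p+2}\big(R(t')+R(t')^p\big),\qquad K:=Cke^{k|J|},
\end{equation}
whenever $u$ does not change sign between $t$ and $t'$. Here $C\geq2$ depends only on $a$ and $J$. In particular, a solution cannot blow up while it keeps its sign, and a zero at the end of a nodal interval is simple.

\begin{lemma}\label{le2.1}
Let $J$ be a compact interval where $a\gneq0$, and let $n\geq1$. There are $\gamma=\gamma(n,p)>0$ and $C=C(J,a,n,p)$ such that, if $k\geq1$, $|\lambda|\leq k^2$ and the solution $u$ has at most $n$ zeroes in $J$, then, on $J$,
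$$
R\leq(Cke^{k|J|})^{\gamma}\quad\hbox{if }p>1,\qquad R\geq(Cke^{k|J|})^{-\gamma}\quad\hbox{if }p<1.
$$
\end{lemma}

\begin{proof}
Fix $n+1$ disjoint compact subintervals of $J$ on each of which $a\gneq0$. In the interior of each, fix a test function $\varphi$ with $\int a\varphi^2>0$. One of these intervals, $J'$, contains no zero of $u$, say $u>0$ on $J'$. Multiplying the equation by $\varphi^2/u$ gives
$$
\int(\lambda+au^{p-1})\varphi^2=\int u'\,(\varphi^2/u)'\leq\int\varphi'^2 .
$$
So $u(t^*)^{p-1}\leq Ck^2$ at some $t^*\in\operatorname{supp}\varphi$. If $p<1$, this bounds $R(t^*)$ from below by a power of $Ck$. If $p>1$, we use \eqref{ii.1} with $t'=t^*$ and $t$ each endpoint of $J'$. It gives $|u'(t^*)|\leq Cku(t^*)$, so that $R(t^*)$ is bounded from above by a power of $Ck$.

Put $\hat R:=\max\{1,R\}$ if $p>1$, and $\hat R:=\min\{1,R\}$ if $p<1$. By \eqref{ii.2}, $\hat R(t)\leq2K^{p+2}\hat R(t')^p$ whenever $u$ does not change sign between $t$ and $t'$. Any point of $J$ is joined to $t^*$ by at most $n+1$ such steps. We iterate away from $t^*$ if $p>1$, and towards $t^*$ if $p<1$.
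\end{proof}

For $\alpha>0$, let $u_\alpha$ be the solution with $u_\alpha(0)=0$ and $u_\alpha'(0)=\alpha$. The Cauchy problem has local uniqueness whenever $(u,u')\neq(0,0)$. This needs a comment only at a simple zero $z$ when $p<1$. There, two solutions with the same data satisfy
$$
|g(u)-g(\tilde u)|\leq C|t-z|^{p-1}|u-\tilde u|\leq C\max_{[z,t]}|u'-\tilde u'|
$$
near $z$, and Gronwall's lemma applies. Let $z_0(\alpha):=0$, and let $z_j(\alpha)\in(0,\infty]$ be the $j$-th positive zero of $u_\alpha$, with $z_j=\infty$ if there is none. By the above, $u_\alpha$ extends beyond each finite $z_j$, where it has a simple zero. By continuous dependence, each $z_j:(0,\infty)\to[0,\infty]$ is continuous. Clearly, $\nu_n(\lambda)$ is the number of roots of $z_n(\alpha)=L$.

\begin{proof}[Proof of Theorem \ref{th1.1}(i)]
Suppose $\nu_n(\lambda)\geq1$ and $\lambda>0$. Testing the equation with the first Dirichlet eigenfunction of a nodal interval shows that its length is at most $\pi/\sqrt\lambda$, with strict inequality if $a\gneq0$ there. Thus $L<n\pi/\sqrt\lambda$, i.e., $\lambda<\sigma_n$.

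Conversely, let $\lambda<\sigma_n$. The function $u_\alpha/\alpha$ solves the equation with weight $\alpha^{p-1}a$. As $\alpha^{p-1}\to0$, it converges in $C^1[0,L]$ to the solution of the linear equation, and so $z_n(\alpha)>L$. As $\alpha^{p-1}\to\infty$, Lemma \ref{le2.1} with $J=[0,L]$ forces $z_n(\alpha)<L$, because $R(0)=\alpha$. Hence $z_n(\alpha)=L$ for some $\alpha$.
\end{proof}

\section{Multiplicity for general weights}

In this section $n$ is fixed and $\lambda=-k^2$ with $k$ large. We shrink each hump to the smallest closed interval containing the essential support of $a|_{I_i}$. Then $a\gneq0$ on every subinterval of $I_i$ that contains $t_i$ or $s_i$. Let $\varepsilon:=\frac14\min_i\varsigma_i$ (or $\varepsilon:=1$ if $m=0$). The exponent $\gamma$ in Lemma \ref{le2.1} does not depend on $J$. So, applying that lemma to short subintervals at the two ends of $I_i$, we find that, for large $k$,
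\begin{equation}\label{iii.1}
z_{n+1}(\alpha)>s_i\quad\Longrightarrow\quad
\begin{cases}
R(t_i),\,R(s_i)\leq e^{\varepsilon k}&\hbox{if }p>1,\\
R(t_i),\,R(s_i)\geq e^{-\varepsilon k}&\hbox{if }p<1.
\end{cases}
\end{equation}
We say that $\alpha$ \emph{overshoots at level $i$} if $z_{n+1}(\alpha)\leq s_i$.

When $p>1$ we allow $a\leq0$ outside the humps. To avoid blow-up there, let $U=U(k)\geq1$ be the bound given by Lemma \ref{le2.1} on all the humps for solutions with at most $n+1$ zeroes. Outside the humps, replace $g(u)$ by $g(\max\{-U,\min\{u,U\}\})$. There we have $|u|''\geq k^2|u|$, so $|u|$ is convex. Hence every solution of the modified problem with $z_n=L$ satisfies $|u|\leq U$ and solves \eqref{i.1}. The maps $z_j$ remain continuous, and no estimate below depends on $U$.

\subsection{Marks}

Let $A:=\|a\|_{L^1}$ and $k>A$. Where $u\neq0$ and $|u|^{p-1}\leq1$, the quotient $\rho:=u'/u$ satisfies
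$$
\rho'=k^2-\rho^2-a|u|^{p-1}\geq-|a|\qquad\hbox{as long as }|\rho|\leq k.
$$
Thus, on such an interval, $\rho$ stays positive once it has exceeded $A$. This has two consequences.
\begin{itemize}
\item[(A)] Let $p>1$ and $0\leq b<c\leq L$. If $0<|u|\leq1$ on $(b,c]$ and $|u(c)|>e^{AL}|u(b)|$, then $u(c)u'(c)>0$. Indeed, $\rho>A$ somewhere in $(b,c)$.
\item[(B)] Let $p<1$. If $|u(b)|\geq1$ and $\rho(b)>A$, then $|u|$ increases on $[b,\infty)$. By reversing time, we see that $u_\alpha$ cannot satisfy both $|u_\alpha(b)|\geq1$ and $\rho(b)<-A$.
\end{itemize}

We call $\alpha$ a \emph{$j$-mark of level $i$} if $z_j(\alpha)<s_i<z_{j+1}(\alpha)$ and
$$
|u_\alpha(s_i)|=1\ \hbox{ and }\ u_\alpha(s_i)u_\alpha'(s_i)>0\quad\hbox{if }p>1,\qquad
z_{j+1}(\alpha)=\infty\quad\hbox{if }p<1.
$$
An interval of parameters has \emph{type $(i,j)$} if its endpoints, in either order, are a $(j-1)$-mark and a $j$-mark of level $i$.

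\begin{lemma}\label{le3.1}
Let $1\leq j\leq n$. If $z_j(\alpha')\geq s_i\geq z_{j+1}(\alpha'')$, there is a $j$-mark of level $i$ strictly between $\alpha'$ and $\alpha''$. If $p>1$ and $z_1(\alpha'')\leq s_i$, there is a $0$-mark of level $i$ in $(0,\alpha'')$.
\end{lemma}

\begin{proof}
Passing to a subinterval, we may assume that $z_j(\alpha')=s_i=z_{j+1}(\alpha'')$ and that $z_j<s_i<z_{j+1}$ in between.

Let $p>1$, and let $M(\alpha)$ be the maximum of $|u_\alpha|$ on $[z_j(\alpha),s_i]$. By (A), if $0<M(\alpha)\leq1$, then $u_\alpha u_\alpha'>0$ at any point where this maximum is attained, and so that point is $s_i$. Hence $M(\alpha'')>1$. Since $M(\alpha')=0$, some intermediate $\alpha$ has $M(\alpha)=1$, and it is a $j$-mark. For $j=0$ we argue in the same way, using that $z_1(\alpha)>L$ for small $\alpha$ and $M(\alpha)\to0$ as $\alpha\downarrow0$.

Let $p<1$. The derivative $u_\alpha'(s_i)$ has opposite signs at $\alpha'$ and $\alpha''$, so it vanishes at an intermediate $\alpha$. If $i=m$, then $u_\alpha$ has no further zeroes. If $i<m$, then \eqref{iii.1} gives
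$$
|u_\alpha(t_{i+1})|\geq e^{-\varepsilon k}\cosh k\varsigma_i\geq1,\qquad\rho(t_{i+1})=k\tanh k\varsigma_i>A,
$$
and (B) yields the same conclusion.
\end{proof}

Applying Lemma \ref{le3.1} repeatedly, we obtain the following.
\begin{itemize}
\item[(C)] Between a $(j-1)$-mark of level $i$ and a parameter that overshoots at level $i$ there are intervals of types $(i,j),(i,j+1),\dots,(i,n)$ with disjoint interiors.
\end{itemize}

\begin{proposition}\label{pr3.1}
For large $k$ and each $i\in\{0,\dots,m\}$, there is a family of intervals with pairwise disjoint interiors that contains $N_i(j)$ intervals of type $(i,j)$ for every $j\in\{1,\dots,n\}$.
\end{proposition}

This implies Theorem \ref{th1.1}(ii). Indeed, an interval of type $(m,n)$ has $z_n<s_m\leq L$ at one endpoint. At the other, $z_n>L$, by the definition of a mark and the convexity of $|u_\alpha|$ beyond $s_m$. So its interior contains a root of $z_n=L$.

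We prove the proposition by induction on $i$. By \eqref{i.2} and \eqref{i.3}, the series $\sum_{j\geq1}N_i(j)x^{j-1}$ equals $(1+x)^i/(1-x)^{i+1}$ if $p<1$, and $[(2/(1-x))^{i+1}-1]/(1+x)$ if $p>1$. Therefore $N_0(j)=1$ and
\begin{equation}\label{iii.2}
N_{i+1}(j)=\begin{cases}
1+2\sum_{r\leq j}N_i(r)&\hbox{if }p>1,\\[2pt]
N_i(j)+2\sum_{r<j}N_i(r)&\hbox{if }p<1.
\end{cases}
\end{equation}

\subsection{The case $p>1$}

\begin{lemma}\label{le3.2}
Let $i<m$ and $1\leq j\leq n$. Every mark of level $i$ overshoots at level $i+1$. Every interval of type $(i,j)$ contains in its interior a $(j-1)$-mark of level $i+1$.
\end{lemma}

\begin{proof}
A mark of level $i$ satisfies $|u_\alpha(t_{i+1})|\geq\cosh k\varsigma_i>e^{\varepsilon k}$. So the first assertion follows from \eqref{iii.1}.

Let $\alpha^-$ be the $(j-1)$-mark and $\alpha^+$ the $j$-mark bounding the interval. We may assume that $z_{j-1}<s_i$ throughout. Otherwise $j\geq2$, and we take the point closest to $\alpha^+$ where $z_{j-1}=s_i$. Lemma \ref{le3.1} gives a $(j-1)$-mark between that point and $\alpha^+$, which we use as $\alpha^-$.

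Since $z_j(\alpha^-)>t_{i+1}>z_j(\alpha^+)$, there is a point $\alpha^*$ closest to $\alpha^-$ where $z_j=t_{i+1}$. Let $c$ be the midpoint of the gap $(s_i,t_{i+1})$. For $\alpha$ between $\alpha^-$ and $\alpha^*$, the inequality $|u_\alpha|''\geq k^2|u_\alpha|$ and \eqref{iii.1} show that, for large $k$,
\begin{equation}\label{iii.3}
|u_\alpha(t_{i+1})|\leq1\quad\Longrightarrow\quad
|u_\alpha(c)|\leq\frac{e^{\varepsilon k}+1}{2\cosh(k\varsigma_i/2)}<e^{-AL}.
\end{equation}
Let $M(\alpha)$ be the maximum of $|u_\alpha|$ on $[c,\min\{z_j(\alpha),s_{i+1}\}]$. Then $M(\alpha^-)>1$, while $M(\alpha^*)<1$ by \eqref{iii.3} and convexity. Choose an intermediate $\alpha$ with $M(\alpha)=1$. By \eqref{iii.3} and (A), $u_\alpha u_\alpha'>0$ where this maximum is attained. So it is attained at $s_{i+1}<z_j(\alpha)$, and $\alpha$ is a $(j-1)$-mark of level $i+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr3.1} for $p>1$]
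Since $u_\alpha'(t_0)\geq\alpha$, large values of $\alpha$ overshoot at level $0$, by \eqref{iii.1}. Lemma \ref{le3.1} and (C) give the family for $i=0$.

Suppose the family is given at level $i<m$. By Lemma \ref{le3.2} and (C), each of its intervals of type $(i,r)$ contains two intervals of each type $(i+1,j)$ with $r\leq j\leq n$, one on each side of the new mark. Moreover, the smallest endpoint $\alpha_0$ of the family overshoots at level $i+1$. So $(0,\alpha_0)$ contains a $0$-mark of level $i+1$, and one further interval of each type $(i+1,j)$. The total agrees with \eqref{iii.2}.
\end{proof}

\subsection{The case $0<p<1$}

\begin{proof}[Proof of Proposition \ref{pr3.1} for $p<1$]
Large values of $\alpha$ are $0$-marks of level $0$, because $u_\alpha/\alpha\to k^{-1}\sinh kt$ in $C^1[0,L]$. Small values overshoot at level $0$, by Lemma \ref{le2.1} with $J=[0,s_0]$. So (C) settles the case $i=0$.

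An interval of type $(i,r)$ with $i<m$ contains a point $\alpha^*$ where $z_r=t_{i+1}$. For this parameter $\rho(s_i)=-k\coth k\varsigma_i<-A$, and hence $|u_{\alpha^*}(s_i)|<1$ by (B). Therefore
$$
R(t_{i+1})=\frac{k\,|u_{\alpha^*}(s_i)|}{\sinh k\varsigma_i}<e^{-\varepsilon k},
$$
and $\alpha^*$ overshoots at level $i+1$ by \eqref{iii.1}. The two endpoints of the interval are also marks of level $i+1$. By (C), we obtain the types $(i+1,j)$ with $r\leq j\leq n$ on one side of $\alpha^*$, and those with $r<j\leq n$ on the other. Again the total agrees with \eqref{iii.2}.
\end{proof}

\section{Stepwise weights: the sublinear case}

From now on we assume \eqref{i.4}. For $\lambda=-k^2$ and any $p\neq1$, the function $v(t):=k^{-2/(p-1)}u(t/k)$ solves
\begin{equation}\label{iv.1}
v''=v-a\,g(v)
\end{equation}
on the dilated interval. In Sections 4 and 5, the symbols $a$, $t_i$, $s_i$, $I_i$ and $L$ refer to the dilated problem, whose humps and gaps have lengths $T_i=k\tau_i$ and $S_i=k\varsigma_i$. The numbers $\tau_i$, $\varsigma_i$ and $G_i^\pm$ keep their original values. We consider solutions of the Dirichlet problem with $v'(0)>0$ and $n-1$ interior zeroes. The positive constants $c$, $C$, and the terms $O(1)$ and $o(1)$ as $k\to\infty$, are uniform over these solutions. The endpoints of the gaps are called \emph{junctions}.

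The energy $H:=v'^2-v^2+\frac2qa|v|^q$ is constant on each gap. On $I_i$ it has a constant value
$$
h_i=v'^2+V_i(v),\qquad V_i(\xi):=\tfrac{2\mu_i}{q}|\xi|^q-\xi^2.
$$
A closed orbit around the origin with amplitude $M$ has quarter period
\begin{equation}\label{iv.2}
\T_i(M)=\int_0^1\Big[\tfrac{2\mu_i}{q}M^{p-1}(1-\xi^q)-(1-\xi^2)\Big]^{-1/2}d\xi.
\end{equation}
If $v$ follows such an orbit on $I_i$, the bound on the number of its zeroes gives
\begin{equation}\label{iv.3}
\T_i(M)\geq T_i/(2n+4).
\end{equation}
Solving the linear equation on a gap, we get
\begin{equation}\label{iv.4}
v'(s_i)=-v(s_i)\coth S_i+\frac{v(t_{i+1})}{\sinh S_i},\qquad
v'(t_{i+1})=v(t_{i+1})\coth S_i-\frac{v(s_i)}{\sinh S_i}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1.2}(a)]
Let $p<1$ and $\omega_i:=\mu_i^{1/(1-p)}$. The closed orbits around the origin have amplitudes $M\in(0,\omega_i)$, and $\T_i$ increases from $0$ to $\infty$ on this interval. Moreover, $\T_i'(M)\to\infty$ as $M\uparrow\omega_i$. This follows by differentiating \eqref{iv.2}, since the bracket has a double zero at $\xi=1$ when $M=\omega_i$.

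Evaluating \eqref{iv.1} at a maximum of $|v|$ gives $|v|\leq\max_i\omega_i$. So $|v'|=|v|+o(1)$ at the junctions, by \eqref{iv.4}. If $|v|$ were small at a junction, $v$ would follow a small closed orbit on the adjacent hump, against \eqref{iv.3}. Hence $|v|\geq c$ at the junctions, and the slopes
$$
\beta_i^-:=\frac{v'(t_i)}{v(t_i)}\quad(i>0),\qquad\beta_i^+:=-\frac{v'(s_i)}{v(s_i)}\quad(i<m)
$$
equal $1+o(1)$. Thus $|v|$ increases at the left end of each hump and decreases at its right end. It therefore has an interior local maximum $M_i$, necessarily smaller than $\omega_i$. So the orbit is closed, and $M_i=\omega_i+o(1)$ by \eqref{iv.3}.

Let $X_i(M,\beta)\in(0,\omega_i)$ be the root of $\beta^2X^2+V_i(X)=V_i(M)$, and put
$$
\vartheta_i(M,\beta):=\int_0^{X_i(M,\beta)}\frac{d\xi}{\sqrt{V_i(M)-V_i(\xi)}}.
$$
Both functions are of class $C^1$ near $(\omega_i,1)$, because $X_i(\omega_i,1)<\omega_i$. The values of $|v|$ at the junctions of $I_i$ are $X_i(M_i,\beta_i^\pm)$. If $l_i$ is the number of zeroes of $v$ in the interior of $I_i$, then
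\begin{equation}\label{iv.5}
T_i=2(l_i+1)\T_i(M_i)-\vartheta_i(M_i,\beta_i^-)-\vartheta_i(M_i,\beta_i^+),
\end{equation}
where the terms corresponding to the endpoints $0$ and $L$ are omitted.

Suppose that two solutions have the same number of zeroes in each hump and in each gap. Let $\Delta$ be the largest difference between their corresponding slopes. Since $\T_i'$ is large near $\omega_i$, \eqref{iv.5} shows that their amplitudes differ by at most $C\Delta$. The same is then true of their values at the junctions, which have the same signs. By \eqref{iv.4}, $\Delta\leq Ce^{-\min S_i}\Delta$. So, for large $k$, $\Delta=0$, the amplitudes agree, and the two solutions coincide.

A gap contains at most one zero. By \eqref{i.2}, there are $D(m,n-1)$ ways to distribute $n-1$ zeroes among $m+1$ humps and $m$ gaps under this restriction. Hence $\nu_n(\lambda)\leq N_m(n)$, and Theorem \ref{th1.1} gives equality.
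\end{proof}

\section{Stepwise weights: the superlinear case}

Let $p>1$. We will deform the problem by lengthening the gaps. Accordingly, we keep $T_i=k\tau_i$ but allow any $\bS=(S_0,\dots,S_{m-1})$ with $S_i\geq k\varsigma_i$. All the estimates are also uniform in $\bS$. We write $f_1\asymp f_2$ if $c\leq f_1/f_2\leq C$.

On $I_i$, the zero energy level consists of the origin and two homoclinic orbits of amplitude $M_i^*:=(q/(2\mu_i))^{1/(p-1)}$. The positive levels are the closed orbits around the origin, with amplitudes $M>M_i^*$, and $\T_i$ decreases from $\infty$ to $0$ on $(M_i^*,\infty)$. On the negative levels, $v$ does not vanish.

\subsection{The shape of the solutions}

We call the local maxima of $|v|$ \emph{peaks}. The \emph{sign} of a peak is the sign of $v$ there.

\begin{lemma}\label{le5.1}
We have $H=o(1)$ everywhere, and $|v|+|v'|=o(1)$ on the gaps. Each peak is a nondegenerate critical point lying in some $I_i$, where $|v|=M_i^*+o(1)$. Its distance from the ends of $I_i$ and from the other peaks tends to infinity with $k$. Between consecutive peaks there is exactly one point $y$ with $v(y)v'(y)=0$. Call these points, and also $0$ and $L$, \emph{bottoms}. Between a peak $x$ and an adjacent bottom $y$,
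\begin{equation}\label{v.1}
|v(t)|+|v'(t)|\asymp e^{-|t-x|},\qquad\hbox{and}\qquad|v(t)|\asymp e^{-|t-x|}\ \hbox{ if }|t-y|\geq1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{iv.3}, $h_i\leq o(1)$, so $v$ is bounded on the humps. Then \eqref{iv.4} gives $h_i=\frac{2\mu_i}{q}|v(w)|^q+o(1)$ at each junction $w$ of $I_i$. Hence $h_i$, $v(w)$ and $v'(w)$ are $o(1)$, and the first assertion follows from the convexity of $|v|$ on the gaps.

At a critical point, therefore, either $|v|=M_i^*+o(1)$ or $|v|=o(1)$. In the first case it is a nondegenerate maximum of $|v|$, and in the second a strict minimum. On bounded intervals around a peak, $v$ is $C^1$-close to a homoclinic solution. This proves everything except \eqref{v.1}.

Let $x<y$, the other case being symmetric. On $(x,y)$, the function $R=|v|+|v'|$ satisfies $(\log R)'=-1+a|v|^p/R$, with $0\leq a|v|^p/R\leq CR^{p-1}$. After a bounded time $CR^{p-1}\leq1/2$, and from then on $R$ decays exponentially. So $\int_x^yR^{p-1}\leq C$, which gives the first estimate. The second follows from $2|v(t)|\geq\int_t^{t+1}R$.
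\end{proof}

The next lemma is the basic relation between the positions of the peaks. We denote by $[a]_w:=a(w^+)-a(w^-)$ the jump of $a$ at a junction $w$.

\begin{lemma}\label{le5.2}
Let $x\in I_i$ be a peak, and choose one of its two sides. Let $d$ be the distance from $x$ to the end of $I_i$ on that side. Let $b$ be the distance to the next peak on that side or, if there is none, twice the distance to the corresponding end of $[0,L]$. Then
\begin{equation}\label{v.2}
h_i=\theta_1e^{-qd}\pm\theta_2e^{-b},\qquad c\leq\theta_1,\theta_2\leq C.
\end{equation}
The minus sign occurs exactly when there is a next peak and it has the same sign as $x$.
\end{lemma}

\begin{proof}
Consider the right side, and let $y$ be the next bottom. Applying \eqref{v.1} at $y$, from both sides if $y\neq L$, we get $y-x=b/2+O(1)$. Thus $H(y^-)\asymp e^{-b}$ if $v(y)=0$, and $H(y^-)\asymp-e^{-b}$ if $v'(y)=0$. Moreover,
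$$
h_i=H(y^-)-\frac2q\sum_{w\in(x,y)}[a]_w|v(w)|^q.
$$
If $s_i\leq y-1$, the junction $s_i$ contributes $\frac{2\mu_i}{q}|v(s_i)|^q\asymp e^{-qd}$, and the others contribute $O(e^{-q(d+S_i)})$. If $s_i>y-1$, both the sum and $e^{-qd}$ are $O(e^{-qb/2})=o(e^{-b})$, because $q>2$.
\end{proof}

If two consecutive peaks lie in the same hump, then $d>b$, and so $|h_i|\asymp e^{-b}$. Hence consecutive peaks of $I_i$ are at distance $\log(1/|h_i|)+O(1)$. They have opposite signs if $h_i>0$, and equal signs if $h_i<0$.

\begin{lemma}\label{le5.3}
Suppose that $I_i$ contains a peak and $h_i<0$. Then $1\leq i\leq m-1$, and there are a last peak $x^-$ before $I_i$ and a first peak $x^+$ after it. If $v$ has $l$ zeroes in $(0,t_i)$ and $l'$ zeroes in $(s_i,L)$, then $l+l'=n-1$,
\begin{equation}\label{v.3}
t_i-x^-\geq kG_i^-(l)-C,\qquad x^+-s_i\geq kG_i^+(l')-C,
\end{equation}
and
\begin{equation}\label{v.4}
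pT_i\geq(t_i-x^-)+(x^+-s_i)-C.
\end{equation}
\end{lemma}

\begin{proof}
As $h_i<0$, $v$ has no zeroes in $I_i$. Let $x$ be the first peak of $I_i$ and $d:=x-t_i$. On its left side, \eqref{v.2} must hold with the minus sign. So $x^-$ exists, it has the sign of $x$, and $qd\geq x-x^--C$. Equivalently,
\begin{equation}\label{v.5}
pd\geq t_i-x^--C.
\end{equation}
Adding the analogous inequality for the last peak of $I_i$ gives \eqref{v.4}.

By symmetry, it remains to prove the first inequality in \eqref{v.3}. If $x^-\notin I_{i-1}$, then $t_i-x^-\geq S_{i-1}+T_{i-1}\geq kG_i^-(l)$. So let $x^-\in I_{i-1}$ and $d_0:=s_{i-1}-x^-$. By \eqref{v.5},
$$
(x-x^-)-qd_0\geq\frac qp\big(S_{i-1}-(p-1)d_0\big)-C.
$$
Apply \eqref{v.2} on the right side of $x^-$. Either $d_0\geq S_{i-1}/(p-1)-C$, and we are done, or $h_{i-1}\asymp e^{-qd_0}$. In the latter case the $r$ peaks of $I_{i-1}$ alternate in sign, so $r\leq l+1$, and their spacing is $qd_0+O(1)$. Let $x_1$ be the first of them. On its left side, \eqref{v.2} leaves three possibilities:
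\begin{itemize}
\item $x_1-t_{i-1}\leq d_0+C$. Then $T_{i-1}\leq(ql+2)d_0+C$.
\item There is a previous peak, of the opposite sign, at distance at most $qd_0+C$. Then $r\leq l$, and $T_{i-1}\leq(ql+1)d_0+C$.
\item There is no previous peak, and $2x_1\leq qd_0+C$. Then $s_{i-1}\leq(ql+1+q/2)d_0+C$.
\end{itemize}
In each case $t_i-x^-=S_{i-1}+d_0\geq kG_i^-(l)-C$.
\end{proof}

\subsection{Nondegeneracy}

\begin{lemma}\label{le5.4}
For large $k$, if $h_i\geq0$ on every hump that contains a peak, then zero is not a Dirichlet eigenvalue of $\mathcal L\phi:=-\phi''+(1-pa|v|^{p-1})\phi$ on $(0,L)$.
\end{lemma}

\begin{proof}
Let $Q$ be the quadratic form of $\mathcal L$, and let $x_1<\dots<x_r$ be the peaks. We claim that
\begin{equation}\label{v.6}
Q\geq0\ \hbox{ on }H_0^1(J)\hbox{ for each component $J$ of }(0,L)\setminus\{x_1,\dots,x_r\},
\end{equation}
and that $Q$ is positive definite on $H_0^1(0,x_1)$.

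Assume this for the moment. The form linearized at a homoclinic solution $\psi$ takes the value $-(p-1)\mu_i\int|\psi|^q<0$ at $\psi$ itself. Placing a fixed cut-off of $\psi$ at each peak, we see that $\mathcal L$ has at least $r$ negative eigenvalues. If zero were an eigenvalue, the first $r+1$ eigenvalues would thus be nonpositive. Some nonzero combination $\phi$ of their eigenfunctions vanishes at all the peaks, and $Q(\phi)\leq0$. By the claim, $Q(\phi)=0$ and $\phi\equiv0$ on $(0,x_1)$. But $Q(\phi)=0$ implies $\mathcal L\phi=0$, so $\phi\equiv0$, a contradiction.

To prove the claim we use Picone's identity. If $\chi>0$ is continuous and piecewise $C^2$ on $J$, and $\phi=\chi\zeta$ is a test function in $J$, then
\begin{equation}\label{v.7}
Q(\phi)=\int\chi^2\zeta'^2+\int\zeta^2\,d\mathfrak m,\qquad\hbox{where $\mathfrak m$ is the measure }\chi\mathcal L\chi.
\end{equation}
Let $y$ be the bottom in $\overline J$. We choose $\chi$ according to its nature.

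If $v(y)=0$, take $\chi:=|v'|$. Differentiating \eqref{iv.1} gives
$$
\mathfrak m=\sum_{w\in J}[a]_w\,g(v(w))\,v'(w)\,\delta_w.
$$

If $v(y)\neq0$, then $J=(x,x')$ lies between two peaks, and we may suppose $v>0$ on $J$. Let $s$ be the right end of the hump of $x$, and $\tilde t$ the left end of the hump of $x'$. Since $H(y^\pm)<0$, our hypothesis forces $s<y<\tilde t$. Take $\chi:=v$ on $[s,\tilde t\,]$, and continue it by constant multiples of $|v'|$ on $(x,s]$ and $[\tilde t,x')$. Then $\mathfrak m$ consists of the density $-(p-1)av^q$ on $(s,\tilde t\,)$ and of two atoms, at $s$ and $\tilde t$. If $x\in I_i$, the atom at $s$ is
$$
\frac{v(s)}{|v'(s)|}\big(v'(s)^2-v(s)v''(s^-)\big)=\frac{v(s)}{|v'(s)|}\Big(h_i+\frac{p-1}{q}\mu_iv(s)^q\Big)>0,
$$
and similarly at $\tilde t$.

We now treat both cases together on $(x,y]$, where $x\in I_i$ is a peak. The part of $J$ between $y$ and a peak on its right is handled symmetrically. On $(x,y]\cap(x,t_{i+1})$, the measure $\mathfrak m$ is at most a positive atom at $s_i$, and it has no atom at $y$. So it can have a negative part only if $i<m$ and $y>t_{i+1}$, which we assume. On $[s_i,y]$ we have $|v|/2\leq|v|''\leq|v|$. Integrating from $y$, we get $v'^2\geq v^2/2$ if $v(y)=0$, and $v'^2\leq v^2$ if $v'(y)=0$. Hence, by \eqref{v.1},
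$$
\chi(t)\asymp e^{-(t-x)}\ \hbox{ on }[s_i,y],\qquad\mathfrak m(\{s_i\})\geq c\chi(s_i)^q,\qquad
|\mathfrak m|\leq C\chi^q\Big(dt+\sum_w\delta_w\Big)\ \hbox{ on }[t_{i+1},y].
$$
By the Cauchy--Schwarz inequality, $\zeta(t)^2\leq2\zeta(s_i)^2+C\chi(t)^{-2}\int_{s_i}^y\chi^2\zeta'^2$ on $[s_i,y]$. Consequently,
$$
\int_{[t_{i+1},y]}\zeta^2\,d|\mathfrak m|\leq C\chi(t_{i+1})^q\zeta(s_i)^2+C\chi(t_{i+1})^{p-1}\int_{s_i}^y\chi^2\zeta'^2.
$$
Since $\chi(t_{i+1})\leq Ce^{-S_i}\chi(s_i)$ and $\chi(s_i)=o(1)$, the right-hand side is absorbed by the atom at $s_i$ and half of the first integral in \eqref{v.7}. Thus $Q(\phi)\geq\frac12\int\chi^2\zeta'^2$.

By density and lower semicontinuity, this inequality extends to $H_0^1(J)$, and \eqref{v.6} follows. On $J=(0,x_1)$, $Q(\phi)=0$ makes $\phi$ a multiple of $v'$. As $v'(0)\neq0$, this means $\phi=0$.
\end{proof}

\subsection{Lengthening the gaps}

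The \emph{pattern} of a solution records, for each hump, the ordered list of the signs of its peaks. Some lists may be empty. Every nodal interval contains a peak, so the concatenated list starts with $+$ and has $n-1$ sign changes. We call such a pattern \emph{alternating} if the signs alternate within each hump.

There are exactly $N_m(n)$ alternating patterns. Indeed, choose the $r+1$ humps that contain peaks. In the generating function for the number of sign changes, each of them contributes a factor $1/(1-x)$, and each of the $r$ passages from one to the next contributes $1+x$. This gives \eqref{i.3}.

Fix a large $k$. Let $F(\bS,\alpha)$ be the value at $L$ of the solution of \eqref{iv.1} with data $(0,\alpha)$ at $0$. The map $F$ is of class $C^1$, and $\partial_\alpha F\neq0$ at the solutions covered by Lemma \ref{le5.4}. For a pattern $\pi$, let $Z_\pi$ be the set of zeroes $(\bS,\alpha)$ of $F$, with $\alpha>0$, whose solution has pattern $\pi$.

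The number of zeroes of a nontrivial solution is locally constant, because they are simple. By Lemma \ref{le5.1}, so is its pattern. The same lemma bounds $\alpha$ from above, and the height of the peaks keeps $\alpha$ away from $0$ for bounded $\bS$. Hence $Z_\pi$ is relatively open in $F^{-1}(0)$, and it is compact over compact sets of values of $\bS$. By homotopy invariance, the Brouwer degree of $F(\bS,\cdot)$ around the solutions with pattern $\pi$ does not depend on $\bS$. We denote it by $\deg\pi$.

\begin{lemma}\label{le5.5}
If $\min_iS_i$ is large enough, depending on $k$, each alternating pattern $\pi$ belongs to exactly one solution. Consequently, $\deg\pi=\pm1$.
\end{lemma}

\begin{proof}
Put $\epsilon_i:=e^{-S_i}$. The problem is equivalent to the $m+1$ autonomous equations on the humps, with the conditions $v(0)=v(L)=0$ and
$$
(v+v')(s_i)=\epsilon_i(v+v')(t_{i+1}),\qquad(v-v')(t_{i+1})=\epsilon_i(v-v')(s_i).
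$$
These are $2m+2$ equations of class $C^1$ for the $2m+2$ initial data on the humps. They decouple when all $\epsilon_i=0$.

On each hump, $v=0$ is a nondegenerate solution of the decoupled problem. Any other solution has $h_i=\frac{2\mu_i}{q}|v(w)|^q>0$ at a junction $w$. So it follows a closed orbit, of amplitude $M>M_i^*$, and it has $r\geq1$ peaks of alternating signs. At a junction, $|v|/M=\xi(M):=(1-(M_i^*/M)^{p-1})^{1/q}$. The condition on $M$ is
$$
T_i=2(r-1)\T_i(M)+\T_i^-(M)+\T_i^+(M),
$$
where $\T_i^\pm=\T_i$ at a Dirichlet end, and at a junction $\T_i^\pm$ is the integral \eqref{iv.2} taken over $(\xi(M),1)$. As $M$ increases, the integrand decreases and $\xi(M)$ increases. So the right-hand side has negative derivative, and it decreases from $\infty$ to $0$. Thus there is exactly one solution for each $r\geq1$ and each sign of the first peak. It is nondegenerate, because $M$ is a regular parameter for the initial datum and the orbit crosses the boundary lines transversally.

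Hence each alternating pattern belongs to exactly one decoupled solution. By the implicit function theorem, that solution has a locally unique continuation to small $\epsilon_i>0$. Solutions close to a decoupled one have its pattern, since $|v|$ is convex on the gaps and wherever it is small. Finally, the solutions with pattern $\pi$ are uniformly bounded, so as $\epsilon_i\to0$ they can only accumulate at decoupled solutions. This proves the first assertion.

For such long gaps, \eqref{v.4} is impossible. So Lemma \ref{le5.4} applies to the solution with pattern $\pi$, and $\deg\pi=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.2}(b)]
For large $k$ and any $\bS$, the inequalities \eqref{v.3} and \eqref{v.4} contradict \eqref{i.5}. So $h_i\geq0$ on every hump that contains a peak. Therefore all patterns are alternating and, by Lemma \ref{le5.4}, all solutions are nondegenerate. By compactness and the implicit function theorem, the number of solutions with a given alternating pattern does not depend on $\bS$. By Lemma \ref{le5.5}, it equals one.
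\end{proof}

\begin{proof}[Proof of Theorem \ref{th1.2}(c)]
By Lemma \ref{le5.5}, each of the $N_m(n)$ alternating patterns belongs to at least one solution of the original problem. It suffices to find one that belongs to three.

Let $i,l,l'$ be as in \eqref{i.6}, and write $G^-:=G_i^-(l)$ and $G^+:=G_i^+(l')$. Let $\pi$ be the alternating pattern with $l+1$ peaks in $I_{i-1}$, one peak $x$ in $I_i$, $l'+1$ peaks in $I_{i+1}$, and no others, in which $x$ has the same sign as its two neighbours $x^\pm$. Choose $\delta>0$ such that $(p+q)\delta$ is smaller than the difference between the two sides of \eqref{i.6}. We let $S_i$ range over $[k\varsigma_i,\infty)$ and keep the other gaps at their original lengths.

Consider a solution with pattern $\pi$. Put $d:=x-t_i$, $d_0:=s_{i-1}-x^-$ and $b:=x-x^-$, and suppose that
$$
d=kG^-/p+\eta,\qquad\eta\geq k\delta.
$$
Let $x_1$ be the first peak. On its left side, \eqref{v.2} gives
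$$
h_{i-1}\asymp e^{-q(x_1-t_{i-1})}+e^{-2x_1}>0.
$$
On the right side of $x^-$, \eqref{v.2} then gives $qd_0\leq b+C$ and $h_{i-1}\leq Ce^{-qd_0}$. It follows that $x_1-t_{i-1}\geq d_0-C$, that $2x_1\geq qd_0-C$, and that the spacing of the peaks of $I_{i-1}$ is at least $qd_0-C$. Hence
$$
d_0\leq\min\Big\{\frac{S_{i-1}+d}{p},\ \frac{T_{i-1}}{ql+2},\ \frac{s_{i-1}}{ql+1+q/2}\Big\}+C.
$$
Whichever term attains the minimum in the definition of $G^-$, this yields $S_{i-1}+d_0\leq kG^-+\eta/p+C$. Therefore
$$
b\leq\frac qp(kG^-+\eta)+C,\qquad qd-b\geq\frac{q(p-1)}{p}\,\eta-C.
$$
For large $k$, \eqref{v.2} on the left side of $x$ now shows that $h_i\asymp-e^{-b}$. We draw two conclusions.

First, \eqref{v.4} holds, and this is impossible for large $S_i$. So, for large $S_i$, all the solutions with pattern $\pi$ have $d<d_*:=k(G^-/p+\delta)$.

Second, no solution has $d=d_*$, for any $S_i$. Otherwise, \eqref{v.2} on the right side of $x$ gives $x^+-x\leq b+C$. Together with \eqref{v.3}, this implies
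$$
\tau_i-\frac{G^-}{p}-\delta+G^+\leq\frac qp(G^-+\delta)+o(1).
$$
That is, $p\tau_i\leq G^-+G^++q(G^--G^+)+(p+q)\delta+o(1)$, against the choice of $\delta$.

By homotopy invariance, the solutions of the original problem with pattern $\pi$ and $x-t_i<d_*$ have total degree $\deg\pi$. Lengthening $S_{i-1}$ instead, we get the same degree for those with $s_i-x<k(G^+/p+\delta)$. These two classes are disjoint, because $p\tau_i>G^-+G^++2p\delta$. So the remaining solutions with pattern $\pi$ have total degree $-\deg\pi\neq0$, and all three classes are nonempty.
\end{proof}

\section{An application}

We return to the original variables. In this section, every statement about $\nu_n(\lambda)$ is meant for all $\lambda$ below a threshold depending on $a$, $p$ and $n$.

\begin{corollary}\label{co6.1}
Assume \eqref{i.4}.
\begin{enumerate}
\item[{\rm(i)}] If $m=1$, as in the Moore--Nehari model, then \eqref{i.1} has exactly $2(2n+1)$ solutions with $n-1$ interior zeroes if $p>1$, and exactly $2(2n-1)$ if $0<p<1$.
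\item[{\rm(ii)}] Let $p>1$, and let all the gaps have length $\varsigma$. Then $\nu_n(\lambda)=N_m(n)$ for every $n$ if and only if $p\tau_i\leq2\varsigma$ for $1\leq i\leq m-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem \ref{th1.2}(a) and (b). In part (ii), $G_i^\pm(l)>\varsigma$ and $G_i^\pm(l)\to\varsigma$ as $l\to\infty$. So \eqref{i.5} holds for all $n$ under the stated condition. If that condition fails, then \eqref{i.6} holds for all large $n$.
\end{proof}

The weights of \cite{CLGT} have $L=1$ and $\mu_i=1$. They are symmetric about $1/2$, their gaps have a common length $\varsigma$, and the exponent is $p=3$.

\begin{corollary}\label{co6.2}
For these weights there are at least $2^{m+1}-1$ positive solutions. Moreover:
\begin{enumerate}
\item[{\rm(i)}] if $m=1$, there are exactly three;
\item[{\rm(ii)}] if $m=2$, there are exactly seven when $3\tau_1<2\varsigma+\min\{\varsigma,\frac23\tau_0\}$, and at least nine when the opposite strict inequality holds;
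\item[{\rm(iii)}] for every $m\geq2$, there are at least $2^{m+1}+1$ if $3\tau_i>5\varsigma$ for some $1\leq i\leq m-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorems \ref{th1.1} and \ref{th1.2} with $n=1$. In (ii), $G_1^-(0)=G_1^+(0)=\varsigma+\min\{\varsigma/2,\tau_0/3\}$. In (iii), $\varsigma<G_i^\pm(0)\leq3\varsigma/2$, so the right-hand side of \eqref{i.6} is at most $5\varsigma$.
\end{proof}

\begin{example}
The weight used in \cite[Sect.~2]{CLGT} to illustrate the conjecture has the gaps $(0.175,0.325)$ and $(0.675,0.825)$. Here $3\tau_1=1.05$, while $2\varsigma+\min\{\varsigma,\frac23\tau_0\}<0.42$. So this problem has at least nine positive solutions for sufficiently negative $\lambda$, rather than seven. At least three of them have one peak in every hump. In one of these the middle peak lies near the left gap, in another near the right gap, and in a third it lies in between.
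\end{example}

\end{document}
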